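# A short proof of DeBlois's theorem on Delaunay tessellations of genus-two surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBlois proved that if a closed hyperbolic surface of genus two has injectivity radius at least $r_\beta\approx1.7006$ at a point, then the Delaunay tessellation determined by that point has all edges centered, and is a triangulation apart from one explicit exception. We prove this from right-triangle trigonometry and two elementary inequalities for one explicit function. The same method gives his covering radius bound and works in every genus.

## 1. Introduction

Let $F$ be a closed orientable hyperbolic surface, let $x\in F$, and let $\widetilde S\subset\mathbb H^2$ be the preimage of $x$. A circle is *empty* if no point of $\widetilde S$ lies strictly inside it. The 2-cells of the *Delaunay tessellation* are the convex hulls of the sets $\widetilde S\cap C$, where $C$ is an empty circle through at least three points of $\widetilde S$. They tile $\mathbb H^2$ edge to edge and descend to a cell decomposition of $F$ (see [NP, D5] for this standard construction).

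The Voronoi edge dual to a Delaunay edge $e$ joins the circumcenters of the two cells adjacent to $e$. Both edges are called *centered* if $e$ meets the interior of its dual.

**Theorem 1** (DeBlois [D1, Theorem 0.1]). *Let $r_\beta=d_\beta/2>0$, where $\cosh d_\beta$ is the real root of $X^3-14X^2-15X-4$. Suppose $F$ has genus 2 and injectivity radius $r\ge r_\beta$ at $x$. Then the Delaunay tessellation determined by $\{x\}$ has all edges centered. It is a triangulation unless $r=r_\beta$ and each edge has length $d_\beta$, in which case it has a single quadrilateral 2-cell.*

Examples in [D1, §2] show that the constant is sharp and that the exception occurs.

**Previous proofs.** The difficulty is that a triangle which does not contain its circumcenter loses area when its longest side grows. Lower bounds on side lengths therefore do not give area bounds one triangle at a time.

In [D1], DeBlois groups Delaunay cells along rooted trees into "centered dual" cells and minimizes over an "admissible space" of shapes for each such cell. He uses his theory of cyclic polygons [D6] and finishes with a computer calculation.

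The simplest route I know in the literature replaces that calculation by his later closed-form area bound for centered dual cells [D2, Theorem 3.31], which is refined in [D3]. The proof of that bound still needs the trees, the admissible spaces, an analysis of minimizers, and [D6].

**What is new.** The contribution here is the proof, which uses none of these tools. We write the angle sum at $x$ as a sum of 18 terms, each depending on one edge length and one central angle, and then treat these as independent variables.

1. Grouped by *edges*, with the central angles fixed, the sum is monotone in the lengths, whether or not the edges are centered.
2. Grouped by *triangles*, with the lengths fixed at their lower bounds, the sum is easily maximized over the central angles.

The intermediate data need not describe any surface, so no geometric constraints have to be tracked. The theorem and its equality case follow from a single chain of inequalities, (6) below.

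Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem 1, treats the covering radius, higher genus, and the area bound of [D2].

**Credit.** Cutting into right triangles and using convexity is classical in packing problems; compare [FT, Bö, Ba]. Signed base angles in hyperbolic Delaunay triangulations are used by Leibon [L]. Lemma 2 is an analogue of DeBlois's observation that the total area of two adjacent Delaunay cells increases to first order with their common side ([D1, §5], [D4, §3]). Fixing the central angles turns this into a global inequality.

## 2. Angles in a Delaunay triangulation

Cut any non-triangular Delaunay cells of $F$ into triangles by *diagonals*. Each resulting triangle, lifted to $\mathbb H^2$, has an empty circumcircle. The angles of the triangles add up to $2\pi$ and their areas add up to $4\pi$, so there are six triangles.

The two triangles along an edge are distinct in $F$. Otherwise a deck transformation would carry one side of a lifted triangle to another. As it preserves orientation and moves the triangle off itself, it would fix the common vertex of those sides, which is impossible.

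Let $h_e$ be half the length of an edge $e$. Each edge is a geodesic loop at $x$, so $h_e\ge r$.

A side $e$ of a triangle $T$ cuts off an arc of the circumcircle not containing the third vertex. Let $\theta(T,e)\in(0,\pi)$ be half the angular measure of this arc. The circumcenter lies strictly on the same side of $e$ as $T$ exactly when $\theta(T,e)<\pi/2$. For $h>0$ and $0<\theta<\pi$, put

$$f_h(\theta)=\arcsin\frac{\cos\theta}{\cosh h}.$$

**Lemma 1.** *Let $T$ have circumradius $R$ and sides $e_1,e_2,e_3$. Write $h_i=h_{e_i}$ and $\theta_i=\theta(T,e_i)$.*

*(a) $\theta_1+\theta_2+\theta_3=\pi$ and $\sinh h_i=\sinh R\,\sin\theta_i$.*

*(b) Half the angle sum of $T$ is $\sigma(T)=f_{h_1}(\theta_1)+f_{h_2}(\theta_2)+f_{h_3}(\theta_3)$.*

*(c) If $\theta_3\ge\pi/2$, then $\sinh h_3\ge\sqrt2\,\min(\sinh h_1,\sinh h_2)$.*

*(d) Let $T,T'$ be adjacent along $e$, and put $\theta=\theta(T,e)$ and $\theta'=\theta(T',e)$. Then $\theta+\theta'\le\pi$, with equality exactly when $e$ is a diagonal. Moreover, $e$ is a centered Delaunay edge exactly when $\theta,\theta'<\pi/2$.*

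*Proof.* Join the circumcenter to the ends of $e_i$. Let $\alpha_i$ be the base angle of the resulting isosceles triangle and $t_i$ its height, both counted negatively if $\theta_i>\pi/2$. The right-triangle formulas, applied to half of this triangle, give

$$\sinh h_i=\sinh R\,\sin\theta_i,\qquad \cos\theta_i=\cosh h_i\,\sin\alpha_i,\qquad \sinh t_i=\tanh h_i\,\cot\theta_i .$$

These also hold when $\theta_i=\pi/2$, with $\alpha_i=t_i=0$. The three arcs fill the circle, so (a) follows. The angle of $T$ between $e_i$ and $e_j$ is $\alpha_i+\alpha_j$, and $\alpha_i=f_{h_i}(\theta_i)$. This gives (b).

For (c), assume $\theta_1\le\theta_2$. Then $2\theta_1\le\theta_1+\theta_2\le\pi/2$, so

$$\sin\theta_3=\sin(\theta_1+\theta_2)\ge\sin2\theta_1\ge\sqrt2\,\sin\theta_1.$$

Now apply (a).

For (d), parametrize the perpendicular bisector of $e$ by signed distance from $e$, positive on the side of $T$. The circumcenters of $T$ and $T'$ have parameters $t$ and $t'$, where

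$$\sinh t=\tanh h_e\,\cot\theta,\qquad \sinh t'=\tanh h_e\,\cot(\pi-\theta').$$

As the center of a circle through the ends of $e$ moves in the positive direction, its arc on the positive side moves strictly outward. So $t'>t$ would put the third vertex of $T$ inside the empty circumcircle of $T'$. Hence $t'\le t$, that is, $\theta+\theta'\le\pi$. Equality means that the two circles coincide, that is, $e$ is a diagonal. Finally, $e$ is centered exactly when $t'<0<t$. ∎

Since the total angle at $x$ is $2\pi$, part (b) gives

$$\pi=\sum_{T}\ \sum_{e\subset T}f_{h_e}\bigl(\theta(T,e)\bigr).\tag{1}$$

## 3. Two inequalities

We have $f_h(\pi-\theta)=-f_h(\theta)$ and

$$f_h'(\theta)=-w\!\left(\frac{\sin\theta}{\sinh h}\right),\qquad\text{where } w(s)=\frac{s}{\sqrt{1+s^2}}\text{ is strictly increasing.}\tag{2}$$

**Lemma 2** (edges). *If $\theta+\theta'\le\pi$ and $0<k\le h$, then*

$$f_h(\theta)+f_h(\theta')\le f_k(\theta)+f_k(\theta').$$

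*Equality holds only if $k=h$ or $\theta+\theta'=\pi$.*

*Proof.* The left side equals

$$f_h(\theta)-f_h(\pi-\theta')=\int_\theta^{\pi-\theta'}w\!\left(\frac{\sin s}{\sinh h}\right)ds,$$

and the integrand is strictly decreasing in $h$. ∎

Given $r>0$, define $\ell$, $a$ and $b$ by

$$\sinh\ell=\sqrt2\,\sinh r,\qquad a=2f_r(\pi/3),\qquad b=2f_r(\pi/4).$$

Geometrically, $a$ and $b$ are the angles of the equilateral triangle and the square with side $2r$, and $2\ell$ is the diagonal of that square.

**Lemma 3** (triangles). *For positive $\theta_1,\theta_2,\theta_3$ with sum $\pi$,*

$$f_r(\theta_1)+f_r(\theta_2)+f_r(\theta_3)\le \tfrac32a,\tag{3}$$

$$f_r(\theta_1)+f_r(\theta_2)+f_\ell(\theta_3)\le b.\tag{4}$$

*Equality holds in (3) only at $(\frac\pi3,\frac\pi3,\frac\pi3)$, and in (4) only at $(\frac\pi4,\frac\pi4,\frac\pi2)$.*

*Proof.* Let $(k,\mu)$ be $(r,\pi/3)$ or $(\ell,\pi/4)$. In both cases $\sinh k=2\cos\mu\,\sinh r$. Write $\{\theta_1,\theta_2\}=\{m-s,m+s\}$, where $0\le s<m<\pi/2$.

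For $s>0$ we have $\sin(m+s)>\sin(m-s)$. So by (2), $f_r(m-s)+f_r(m+s)$ is strictly decreasing in $s$. It remains to maximize $2f_r(m)+f_k(\pi-2m)$. By (2) its derivative is

$$2w\!\left(\frac{\sin m}{\sinh r}\cdot\frac{\cos m}{\cos\mu}\right)-2w\!\left(\frac{\sin m}{\sinh r}\right),$$

which has the sign of $\mu-m$. The unique maximum is therefore at $s=0$, $m=\mu$, where the value is $\frac32a$ or $b$ respectively. ∎

## 4. Proof of Theorem 1

**The constant.** As $r$ runs from $0$ to $\infty$, the quantity $6a+2b$ decreases strictly from $3\pi$ to $0$. Consider the value of $r$ at which it equals $\pi$, and put $X=\cosh2r$. The definitions give

$$\cos a=\frac X{X+1},\qquad \cos b=2\cos a-1>0.$$

Since $3a+b=\pi/2$, we have $\cos b=\sin3a=\sin a\,(2\cos a-1)(2\cos a+1)$. Hence $\sin a\,(2\cos a+1)=1$. Squaring gives $(2X+1)(3X+1)^2=(X+1)^4$, which reduces to $X^3-14X^2-15X-4=0$. So this value of $r$ is $r_\beta$, and

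$$6a+2b\le\pi\quad\text{for } r\ge r_\beta,\quad\text{with equality exactly when } r=r_\beta.\tag{5}$$

Now let $r\ge r_\beta$ be the injectivity radius at $x$, and take the triangulation of Section 2.

**Case 1: every edge has $h_e<\ell$.** By Lemma 1(c), every $\theta(T,e)$ is less than $\pi/2$. By Lemma 1(d), there are no diagonals and all edges are centered. So the Delaunay tessellation is a triangulation with all edges centered.

**Case 2: some edge $e_0$ has $h_{e_0}\ge\ell$.** Put $k_{e_0}=\ell$, and put $k_e=r$ for every other edge. By Lemma 1(d), we may apply Lemma 2 to the two terms of (1) belonging to each edge. Then apply (4) to the two triangles along $e_0$, apply (3) to the other four, and use (5):

$$\pi=\sum_{T,e}f_{h_e}\bigl(\theta(T,e)\bigr)\ \le\ \sum_{T,e}f_{k_e}\bigl(\theta(T,e)\bigr)\ \le\ 2b+4\cdot\tfrac32a\ \le\ \pi.\tag{6}$$

Equality holds throughout. The last equality gives $r=r_\beta$.

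By Lemma 3, both values of $\theta$ at $e_0$ are $\pi/2$, and all other values are $\pi/4$ or $\pi/3$. By Lemma 1(d), $e_0$ is a diagonal and every other edge is a centered Delaunay edge. At those edges $\theta+\theta'<\pi$, so equality in Lemma 2 gives $h_e=r_\beta$.

Thus the Delaunay tessellation consists of four triangles and one quadrilateral, and all its edges are centered and have length $d_\beta$.

**Conversely,** suppose $r=r_\beta$ and every Delaunay edge has length $d_\beta$. In Case 1 there would be six equilateral triangles, so $9a=\pi=6a+2b$ and $b=\frac32a$. But (3) at $(\frac\pi4,\frac\pi4,\frac\pi2)$ gives $b<\frac32a$. So Case 2 holds, and there is a single quadrilateral. ∎

## 5. Complements

### 5.1. The covering radius

The covering radius of $F$ at $x$ is $J=\max_{y\in F}d(x,y)$. The following is the second theorem of [D1], with the equality case added.

**Theorem 2** (cf. [D1, Theorem 0.2]). *Under the hypotheses of Theorem 1, $\sinh J\le\sqrt2\,\sinh r$, with equality exactly in the quadrilateral case. The genus-two surfaces having injectivity radius at least $r_\beta$ at some point form a compact subset of moduli space.*

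*Proof.* On a Voronoi polygon, the distance from its point of $\widetilde S$ is greatest at a vertex. So $J$ is the largest circumradius of our triangles. In Case 2, Lemma 1(a) gives $J=\ell$. We must show that $J<\ell$ in Case 1, where every $\theta(T,e)$ is acute.

Put $u=1/\cosh\ell\in(0,1)$ and $K(\varphi)=\arctan(u\cot\varphi)+u\varphi$. For acute $\theta$ and $\varphi$,

$$\sinh h\ge\sinh\ell\,\sin\varphi\quad\Longrightarrow\quad f_h(\theta)+u\theta\le K(\varphi).\tag{7}$$

To see this, define $k$ by $\sinh k=\sinh\ell\,\sin\varphi$, so that $f_h(\theta)\le f_k(\theta)$. By (2), $f_k(\theta)+u\theta$ is concave on $(0,\pi/2)$ and has derivative zero at $\theta=\varphi$. Its value there is $K(\varphi)$.

Next we claim that

$$K(m)+2K(\pi-2m)<K(\tfrac\pi4)+2K(\tfrac\pi2)\qquad\text{for }\tfrac\pi4<m\le\tfrac\pi3.\tag{8}$$

The derivative $K'(\varphi)=u-u/(\sin^2\varphi+u^2\cos^2\varphi)$ increases on $(0,\pi/2]$, so the left side of (8) is convex in $m$. The two sides agree at $m=\pi/4$, so it suffices to check $m=\pi/3$. There (8) reads

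$$\psi(u):=\arctan u+\tfrac\pi4u-3\arctan(u/\sqrt3)>0 .$$

We have $\psi(0)=\psi(1)=0$. Also $(1+u^2)(3+u^2)\psi'(u)$ is a quadratic in $u^2$, with

$$\psi'(0)=1+\tfrac\pi4-\sqrt3>0,\qquad \psi'(1)=\tfrac14\bigl(2+\pi-3\sqrt3\bigr)<0.$$

So $\psi$ first increases and then decreases on $[0,1]$, which proves (8).

Suppose some triangle $T$ has circumradius at least $\ell$. Order its sides so that $\theta_1\le\theta_2\le\theta_3$, and write $\theta_3=\pi-2m$. Then $\pi/4<m\le\pi/3$ and $\theta_2\ge m$. Let $T'$ be the triangle across $e_3$.

By Lemma 1(a), we may apply (7) with $\varphi=\pi-2m$ to $e_3$ in both triangles, and with $\varphi=m$ to $e_2$ in $T$. Since every $h_e\ge r$, we may apply it with $\varphi=\pi/4$ to the three remaining terms of $\sigma(T)+\sigma(T')$. Adding and using (8), we get

$$\sigma(T)+\sigma(T')+2\pi u<4K(\tfrac\pi4)+2K(\tfrac\pi2)=2b+2\pi u.$$

Each of the other four triangles has $\sigma\le\frac32a$ by (3), since $f_h(\theta)\le f_r(\theta)$ for acute $\theta$ and $h\ge r$. So (1) gives $\pi<2b+6a$, contradicting (5).

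For compactness, the embedded disk of radius $r$ has area at most $4\pi$, so $\cosh r\le3$. Hence the diameter, which is at most $2\ell$, is uniformly bounded. A simple closed geodesic of length $L$ has an embedded collar of half-width $\operatorname{arsinh}(1/\sinh(L/2))$ [Bu, Ch. 4], so the systole is uniformly bounded below. By Mumford's criterion [M], such a set of surfaces is relatively compact in moduli space. It is also closed: nearby surfaces are bi-Lipschitz with constant near 1, so the maximal injectivity radius is continuous. ∎

### 5.2. Any genus and any number of points

Let $F$ have genus $g\ge2$, and let $S\subset F$ have $n$ points. Let $2r$ be the least length of a nonconstant geodesic arc with ends in $S$. The triangulation now has $N=4g-4+2n$ triangles, and the left side of (1) becomes $\pi n$. Replacing $6a+2b$ by $\frac32(N-2)a+2b$ in the arguments above gives the following.

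**Theorem 3.** *If $\frac32(N-2)a+2b\le\pi n$, then the Delaunay tessellation determined by $S$ has all edges centered, and every point of $F$ is within distance $\ell$ of $S$. The tessellation is a triangulation unless equality holds and each edge has length $2r$, in which case it has a single quadrilateral.*

### 5.3. The area bound for centered dual cells

The same lemmas prove, for closed surfaces, the bound [D2, Theorem 3.31] mentioned in the introduction. A *centered dual cell* is obtained by merging Delaunay cells across all non-centered edges. Its *sides* are the remaining, centered, edges of those cells, counted with multiplicity. Here $r>0$ is arbitrary.

**Proposition 4** (DeBlois). *Let a centered dual cell have $p$ sides, each of length at least $2r$. Its area is at least $\pi-3a$ if $p=3$, and at least $(p-2)(\pi-2b)$ if $p>3$.*

*Proof.* Let the cell consist of $M$ triangles. If $M=1$, all its $\theta_i$ are acute, and (3) gives area at least $\pi-3a$.

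Suppose $M\ge2$, and call the diagonals and non-centered edges of the cell *inner*. There are at least $M-1$ of them, so $3M\ge p+2(M-1)$ and $M\ge p-2$.

By Lemma 1(d), each inner edge has $\theta\ge\pi/2$ in some triangle. By Lemma 1(a), it is strictly the longest side of that triangle. For the shortest inner edge, the other two sides of that triangle are therefore sides of the cell. Lemma 1(c) then gives $h_e\ge\ell$ for this edge, and hence for all inner edges.

Apply Lemma 2 with $k=\ell$ to every inner edge. In each triangle, keep the subscript $\ell$ on one inner edge with largest $\theta$. The other two values of $\theta$ are acute, so lowering their subscripts to $r$ cannot decrease the sum. By (4), $\sum\sigma(T)\le Mb$, so the area is at least $M(\pi-2b)$. Since $2b<3a<\pi$, both claims follow. ∎
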